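\documentclass[reqno, 11pt, a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[hmargin=32mm,vmargin=36mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\disp}[2]{\mathrm{Disp}_{#1}(#2)}

\begin{document}

\title[Periodic lines and classifying spaces]{Periodic lines and classifying spaces of biautomatic groups}
\author{Claude}
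\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Juan-Pineda and Leary for biautomatic groups: such a group has a finite classifying space for the family of virtually cyclic subgroups only if it is virtually cyclic. More generally, a biautomatic group covered by the conjugates of finitely many finitely generated virtually abelian subgroups is virtually abelian. The proof attaches an arithmetic invariant to the periodic lines of a biautomatic structure, and bounds this invariant by moving lines into $K$--displacement sets. We also show that a closed Riemannian manifold of dimension at least two with infinite biautomatic fundamental group has infinitely many closed geodesics.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A group is \emph{biautomatic} if it has a normal form that is recognised by a finite state automaton, and such that normal form paths with nearby endpoints stay close to each other. The notion was introduced in \cite{ECH}, its subgroup theory was developed in \cite{GS}, and a survey can be found in \cite{Rees}. Biautomaticity is a common feature of many combinatorial versions of nonpositive curvature. Hyperbolic groups \cite{ECH}, cocompactly cubulated groups \cite{NR}, Garside groups \cite{Deh}, systolic groups \cite{JS} and Helly groups \cite{CCGHO} are all biautomatic.

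Let $\cF$ be a family of subgroups of a group $G$. A \emph{model for $E_{\cF}G$} is a $G$--CW--complex with stabilisers in $\cF$, in which every member of $\cF$ has a contractible fixed point set (see \cite{Lu}). A model is \emph{finite} if it has finitely many orbits of cells. The family $\mathcal{VC}$ of virtually cyclic subgroups is of particular interest, because it appears in the Farrell--Jones conjecture. Juan-Pineda and Leary conjectured that a finite model for $E_{\mathcal{VC}}G$ exists only when $G$ is itself virtually cyclic, and they proved this for hyperbolic groups \cite{JPL}.

The conjecture was later verified for elementary amenable groups \cite{KMN} (see also \cite{GW}). Von Puttkamer and Wu proved it for acylindrically hyperbolic groups, one-relator groups, $3$--manifold groups and cocompactly cubulated groups \cite{PW1}, and then for linear groups and for $\mathrm{CAT}(0)$ groups that contain $\Z^2$ \cite{PW2}. Residually finite groups are treated in \cite{BCEL}. In nonpositive curvature these results rely on a rank one element, on a subgroup isomorphic to $\Z^2$, or on a supply of finite quotients. There are biautomatic groups that are simple and are not acylindrically hyperbolic \cite{BM}, and it is a long-standing question of Gersten whether a non-hyperbolic biautomatic group has to contain $\Z^2$. To our knowledge the conjecture has remained open for biautomatic groups.\smallskip

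In this article we settle it for this class, together with its analogues in higher rank. For $r \geqslant 1$ let $\cF_r$ be the family of subgroups that are virtually isomorphic to $\Z^s$ for some $s \leqslant r$. Thus $\cF_1=\mathcal{VC}$.

\begin{mainthm}[Theorem~\ref{thm:jpl}]\label{main:A}
Let $G$ be a biautomatic group and let $r \geqslant 1$. There is a model for $E_{\cF_r}G$ with finitely many orbits of $0$--cells if and only if $G \in \cF_r$. In particular, the Juan-Pineda--Leary conjecture holds for biautomatic groups.
\end{mainthm}

The stabilisers of the $0$--cells of such a model cover the group. Theorem~\ref{main:A} is therefore a consequence of the following algebraic statement.

\begin{mainthm}[Theorem~\ref{thm:cover}]\label{main:B}
Let $G$ be a biautomatic group that is not virtually abelian, and let $H_1, \ldots, H_k$ be finitely generated virtually abelian subgroups of $G$. Then $G$ has an element of infinite order, no non-trivial power of which is conjugate into any $H_i$.
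\end{mainthm}

Our method comes from the work of Prytu\l a on systolic complexes \cite{Pry}. He studies an isometry $h$ through its $K$--\emph{displacement sets}, which consist of the points moved by $h$ by distance at most $K$, and he allows $K$ to vary. The centraliser of $h$ acts cocompactly on each of these sets, as was shown by Ruane for minimal sets in $\mathrm{CAT}(0)$ spaces \cite{Ru}. Moreover, the preferred geodesics from $h^{-n}x$ to $h^nx$ stay in a single displacement set, and so they subconverge to a preferred line in that set. In \cite{Pry} this line provides fixed points of $h$ on the boundary.

We use the same construction to compare lines with each other. A closed path in the automaton of $G$ determines a periodic \emph{line} in $G$. Many conjugate elements can arise from unrelated closed paths, and the periods of their lines need not be equal. We prove that there is a constant $\Delta$, depending only on the biautomatic structure, for which the following two facts hold.\smallskip

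\begin{enumerate}
\item If some power of the translation along a periodic line is conjugate into a finitely generated abelian subgroup $H$, then a translate of this line can be moved, in small steps, into a fixed displacement set associated with $H$. In that set the periods of lines are bounded.\smallskip
\item A small step changes the period only by primes that do not exceed $\Delta$.
\end{enumerate}\smallskip

\noindent
Theorem~\ref{main:B} follows, because the automaton of a group that is not virtually abelian has closed paths whose periods involve arbitrarily large primes. The second fact also gives a conjugacy invariant that can be read off from the automaton. Call a closed path \emph{primitive} if it is not a proper power of a shorter closed path.

\begin{mainthm}[Theorem~\ref{thm:invariant}]\label{main:C}
Let $u$ and $v$ be the labels of two primitive closed paths in the automaton of a biautomatic group $G$. If a positive power of $u$ is conjugate in $G$ to a positive power of $v$, then every prime greater than $\Delta$ divides the lengths of $u$ and $v$ to the same power.
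\end{mainthm}

This allows us to count. Two elements of infinite order are \emph{commensurable} if a non-trivial power of one of them is conjugate to a power of the other.

\begin{mainthm}[Theorem~\ref{thm:count}]\label{main:D}
Let $G$ be a biautomatic group that is not virtually cyclic. There is $c>0$ such that, for all large $n$, the ball of radius $n$ in $G$ contains at least $cn$ pairwise non-commensurable elements of infinite order, and meets at least $cn\log n$ conjugacy classes.
\end{mainthm}

As an application, every closed Riemannian manifold of dimension at least two with infinite biautomatic fundamental group has infinitely many geometrically distinct closed geodesics (Corollary~\ref{cor:geodesics}).

We need the automaton in order to close up lines, and we need the fellow traveller property at both ends in order to compare a line with its translates. Thus we do not obtain the conjecture of Juan-Pineda and Leary for all $\mathrm{CAT}(0)$ groups, or for all automatic groups. Nor do we obtain exponential conjugacy growth, which is the behaviour expected in \cite{GuS} for groups of this kind that have exponential growth.

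\subsubsection*{Organisation}
Section~\ref{sec:prelim} contains the background on biautomatic structures and the definition of lines. In Section~\ref{sec:parallel} we explain how to move lines, and we prove Theorem~\ref{main:C}. Displacement sets are studied in Section~\ref{sec:disp}. In Section~\ref{sec:large} we construct lines of large period and prove Theorems~\ref{main:B} and~\ref{main:D}. Section~\ref{sec:applications} contains the proof of Theorem~\ref{main:A} and the application to closed geodesics.

\section{Biautomatic groups and their lines}\label{sec:prelim}

In this section we recall the definition of a biautomatic group, and we set up the graph in which all our paths will lie.

\subsection{Biautomatic structures}
Let $G$ be a group with a finite generating set $A$ that is closed under inversion. We write $d$ for the left invariant word metric, $|g|$ for $d(1,g)$, and $B_r(x)$ for the ball of radius $r$ around $x \in G$. The element of $G$ represented by a word $u \in A^*$ is denoted by $\overline{u}$. The prefix of $u$ of length $t$ is denoted by $u(t)$, with $u(t)=u$ if $t$ exceeds the length of $u$.

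Suppose that a language $L \subset A^*$ contains exactly one representative of each element of $G$. Given $x,y \in G$, let $u \in L$ be the word representing $x^{-1}y$ and put
\[\sigma_{x,y}(t)=x \cdot \overline{u(t)} \qquad \text{for } t=0,1,2,\ldots.\]
Note that $g \cdot \sigma_{x,y}=\sigma_{gx,gy}$ for every $g \in G$.

\begin{de}
The group $G$ is \emph{biautomatic} if $L$ can be chosen to be regular and such that, for some integer $\kappa \geqslant 1$, we have
\begin{equation}\label{eq:ft}
d\big(\sigma_{x,y}(t), \sigma_{x',y'}(t)\big) \leqslant \kappa \big(d(x,x')+d(y,y')\big)
\end{equation}
for all $x,y,x',y' \in G$ and all $t \geqslant 0$.
\end{de}

This agrees with the usual definition. Indeed, one can always pass to a regular sublanguage with unique representatives \cite[Theorem 2.5.1]{ECH}, and then \eqref{eq:ft} follows from the two fellow traveller conditions by the triangle inequality. We will use two classical results.

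\begin{prop}\label{prop:classical}
Let $G$ be a biautomatic group.
\begin{enumerate}
\item If $G$ has polynomial growth then it is virtually abelian \textup{(\cite{Gro} and \cite[Theorems 4.1.4 and 8.2.8]{ECH})}.
\item If $g \in G$ has infinite order then $\tau(g)=\lim_{n \to \infty} |g^n|/n$ is positive \cite{GS}.
\end{enumerate}
\end{prop}

Until the end of Section~\ref{sec:large} we fix a biautomatic group $G$, together with $A$, $L$ and $\kappa$.

\subsection{The automaton and its covering graph}
Let $\cA$ be a deterministic finite state automaton that accepts $L$. After deleting some states, we may assume that every state lies on a path from the initial state $q_0$ to an accept state. We view $\cA$ as a finite directed graph with vertex set $Q$, whose edges are labelled by elements of $A$. All paths in directed graphs are meant to be directed. We define three constants:
\[N=|Q|, \qquad \lambda=N \cdot |B_{\kappa}(1)|, \qquad \Delta=\lambda^2.\]

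Let $\Gamma$ be the directed graph with vertex set $G \times Q$, which has an edge from $(x,q)$ to $(xa,q')$ for every $x \in G$ and every edge of $\cA$ from $q$ to $q'$ with label $a$. The group $G$ acts freely on $\Gamma$ by left multiplication, and the quotient is $\cA$. A path in $\cA$ has a unique lift to $\Gamma$ once the lift of one of its vertices is prescribed. For a vertex $v=(x,q)$ we write $\overline{v}=x$.

For $x,y \in G$ let $\gamma_{x,y}$ be the path in $\Gamma$ that starts at $(x,q_0)$ and is labelled by the word of $L$ representing $x^{-1}y$. Denote its length by $\Lambda(x,y)$. For $0 \leqslant t \leqslant \Lambda(x,y)$ the first coordinate of $\gamma_{x,y}(t)$ is $\sigma_{x,y}(t)$.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item Two paths in $\Gamma$ with the same initial vertex and the same terminal vertex are equal. In particular, no path visits a vertex twice.
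\item Every finite path in $\Gamma$ can be extended, by at most $N$ edges at each end, to a path of the form $\gamma_{x,y}$.
\item We have $|\Lambda(x,y)-\Lambda(x',y')| \leqslant \lambda \big(d(x,x')+d(y,y')\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a path from $(x,q)$ to $(y,q')$ with label $u$. Choose words $u_-$ and $u_+$ of length at most $N$, which lead in $\cA$ from $q_0$ to $q$ and from $q'$ to an accept state respectively. Then $u_-uu_+ \in L$, which gives (2). If $v$ labels another path with the same endpoints, then $u_-uu_+$ and $u_-vu_+$ are words of $L$ that represent the same element. Hence $u=v$, and the two paths coincide because $\cA$ is deterministic. This gives (1).

In (3) we may assume that $d(x,x')+d(y,y')=1$ and that $\Lambda(x',y') \leqslant \Lambda(x,y)$. For $\Lambda(x',y') \leqslant t \leqslant \Lambda(x,y)$ we have $\sigma_{x',y'}(t)=y'$. By \eqref{eq:ft} the vertex $\gamma_{x,y}(t)$ then lies in $B_{\kappa}(y') \times Q$. This set has $\lambda$ elements, and by (1) none of them is visited twice.
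\end{proof}

We call a finite directed graph \emph{branching} if it has two closed paths that are based at the same vertex and begin with different edges.

\begin{lem}\label{lem:nonbranching}
Let $Y$ be a finite directed graph with $M$ vertices that is not branching. Then the number of paths in $Y$ of length at most $t$ is bounded by a polynomial in $t$. Moreover, every infinite path $(e_0,e_1,\ldots)$ in $Y$ is eventually periodic, with a period not greater than $M$.
\end{lem}

\begin{proof}
Call an edge \emph{inner} if it lies on a closed path. By assumption at most one inner edge starts at any given vertex. A path that crosses an edge which is not inner never returns to the initial vertex of that edge, so every path contains at most $M$ such edges. A finite path is thus determined by its initial vertex, its length, and the list of its non-inner edges together with their positions. This proves the first assertion. An infinite path eventually consists of inner edges. From then on each vertex determines the next edge, which proves the second assertion.
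\end{proof}

\subsection{Lines and their periods}

\begin{de}
A \emph{line} is a bi-infinite path in $\Gamma$, parametrised by $\Z$. By Lemma~\ref{lem:basic}(1) it is determined by its sequence of vertices $(\ell(t))_{t \in \Z}$. We write $\overline{\ell}(t) \in G$ for the first coordinate of $\ell(t)$.

An integer $P$ is a \emph{period} of $\ell$ if there is $g \in G$ such that $\ell(t+P)=g \cdot \ell(t)$ for all $t$. The line is \emph{periodic} if it has a positive period. In that case its least positive period is denoted by $\per(\ell)$, and the corresponding element $g$ is denoted by $g_{\ell}$ and is called the \emph{translation along $\ell$}.
\end{de}

By uniqueness of lifts, $P$ is a period of $\ell$ exactly when the image of $\ell$ in $\cA$ is a $P$--periodic sequence of edges. The periods of a periodic line are the multiples of $\per(\ell)$. The element $g_{\ell}$ has infinite order, by Lemma~\ref{lem:basic}(1). For $c \in G$ the line $c \cdot \ell$ has the same periods as $\ell$, and the translation along it is $cg_{\ell}c^{-1}$.

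\begin{de}
The \emph{rough period} $\rho(\ell)$ of a periodic line $\ell$ is the largest divisor of $\per(\ell)$ all of whose prime factors are greater than $\Delta$.
\end{de}

\section{Parallel lines}\label{sec:parallel}

In this section we show that a line can be moved in small steps to a line that runs parallel to it, and that such steps preserve the rough period.

\subsection{The graph of lines}

\begin{de}
Two lines $\ell$ and $\ell'$ are \emph{close} if $d(\overline{\ell}(t), \overline{\ell'}(t)) \leqslant \kappa$ for all $t \in \Z$. The \emph{graph of lines} $\cL$ has the set of all lines as its vertex set, with an edge between any two distinct close lines.
\end{de}

The graph $\cL$ is usually uncountable. Nevertheless, its vertices have uniformly bounded degree.

\begin{lem}\label{lem:degree}
At most $\Delta$ lines are close to a given line $\ell$.
\end{lem}

\begin{proof}
Suppose that $\Delta+1$ distinct lines are close to $\ell$, and choose $T$ so large that their restrictions to $[-T,T]$ are distinct. These restrictions start in $B_{\kappa}(\overline{\ell}(-T)) \times Q$ and end in $B_{\kappa}(\overline{\ell}(T)) \times Q$. Each of the two sets has $\lambda$ elements and $\Delta=\lambda^2$, so two of the restrictions have the same endpoints. This contradicts Lemma~\ref{lem:basic}(1).
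\end{proof}

It is a familiar fact that if an automorphism of a connected graph of bounded degree fixes a vertex, then the sizes of its orbits involve only small primes. For $\cL$ this takes the following form.

\begin{prop}\label{prop:rough}
Let $\ell$ be a periodic line. Every line $\ell'$ in the connected component of $\ell$ in $\cL$ is periodic, and $\rho(\ell')=\rho(\ell)$.
\end{prop}

\begin{proof}
It is enough to consider a line $\ell'$ that is close to $\ell$. Put $P=\per(\ell)$ and $g=g_{\ell}$. Define a permutation $\varphi$ of the set of lines by
\[\varphi(m)(t)=g^{-1} \cdot m(t+P).\]
It preserves closeness and it fixes $\ell$, so it permutes the lines that are close to $\ell$. By Lemma~\ref{lem:degree} we have $\varphi^j(\ell')=\ell'$ for some $1 \leqslant j \leqslant \Delta$. This means that $\ell'(t+jP)=g^j \cdot \ell'(t)$ for all $t$. Hence $\ell'$ is periodic and $\per(\ell')$ divides $jP$. No prime factor of $j$ is greater than $\Delta$, and so $\rho(\ell')$ divides $\rho(\ell)$. Exchanging the roles of the two lines, we get that $\rho(\ell)$ divides $\rho(\ell')$.
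\end{proof}

\begin{rem}
The period itself need not be constant on a component. The anti-tori of Wise \cite{Wise} are the model examples of parallel periodic lines with unbounded periods.
\end{rem}

\subsection{Moving a line}
We now construct lines as limits of normal form paths whose endpoints go to infinity, as in the proof of \cite[Theorem 6.1]{Pry}. The additional point is that we follow the limit while the endpoints are being moved.

\begin{prop}\label{prop:move}
Let $\ell$ be a line and let $D$ be a positive integer. Suppose that we are given integers $s_k \to -\infty$ and $t_k \to +\infty$, and elements $y_k,z_k \in G$ such that
\[d\big(y_k, \overline{\ell}(s_k)\big) \leqslant D \qquad \text{and} \qquad d\big(z_k, \overline{\ell}(t_k)\big) \leqslant D.\]
Then the component of $\ell$ in $\cL$ contains a line $\ell'$, every finite subpath of which is a subpath of $\gamma_{y_k,z_k}$ for some $k$.
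\end{prop}

\begin{proof}
Put $m=2(D+N)$, and fix $k$ so large that $s_k<0<t_k-m\lambda$. By Lemma~\ref{lem:basic}(2) the restriction of $\ell$ to $[s_k,t_k]$ is a subpath of some $\gamma_{x,x'}$ with $d(x,y_k) \leqslant D+N$ and $d(x',z_k) \leqslant D+N$. Let $o \geqslant -s_k$ be the integer for which
\[\gamma_{x,x'}(o+t)=\ell(t) \qquad \text{for } s_k \leqslant t \leqslant t_k.\]
In particular $\Lambda(x,x') \geqslant o+t_k$. Choose pairs $(x_j,x'_j)$ for $0 \leqslant j \leqslant m$, starting with $(x,x')$ and ending with $(y_k,z_k)$, such that
\[d(x_j,x_{j+1})+d(x'_j,x'_{j+1}) \leqslant 1.\]
By Lemma~\ref{lem:basic}(3) we have $\Lambda(x_j,x'_j) \geqslant o+t_k-m\lambda$ for every $j$. We can therefore define paths
\[\ell^k_j(t)=\gamma_{x_j,x'_j}(o+t) \qquad \text{for } s_k \leqslant t \leqslant t_k-m\lambda.\]
The path $\ell_0^k$ is a restriction of $\ell$, and $\ell_m^k$ is a subpath of $\gamma_{y_k,z_k}$. By \eqref{eq:ft} the first coordinates of $\ell^k_j(t)$ and $\ell^k_{j+1}(t)$ are at distance at most $\kappa$.

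Now let $k \to \infty$. The domains of these paths exhaust $\Z$, while $m$ does not depend on $k$. For fixed $j$ and $t$ the vertex $\ell_j^k(t)$ lies in the finite set $B_{m\kappa}(\overline{\ell}(t)) \times Q$. By a diagonal argument we may pass to a subsequence along which $\ell_j^k(t)$ is eventually constant, for all $j$ and $t$. The limits are lines $\ell=\ell_0,\ell_1,\ldots,\ell_m$, and consecutive ones are close. The line $\ell'=\ell_m$ has the required properties.
\end{proof}

\begin{thm}\label{thm:invariant}
Let $\ell_1$ and $\ell_2$ be periodic lines. If $g_{\ell_1}^a$ is conjugate to $g_{\ell_2}^b$ for some $a,b \geqslant 1$, then $\rho(\ell_1)=\rho(\ell_2)$.
\end{thm}

\begin{proof}
After replacing $\ell_1$ with a translate, we may assume that $g_{\ell_1}^a$ and $g_{\ell_2}^b$ are the same element $f$. Put $P_1=a \cdot \per(\ell_1)$ and $P_2=b \cdot \per(\ell_2)$. We have $\ell_i(kP_i)=f^k \cdot \ell_i(0)$, and so
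\[d\big(\overline{\ell_1}(kP_1), \overline{\ell_2}(kP_2)\big)=d\big(\overline{\ell_1}(0), \overline{\ell_2}(0)\big) \qquad \text{for all } k \in \Z.\]
For $k \geqslant 1$ use Lemma~\ref{lem:basic}(2) to extend the restriction of $\ell_2$ to $[-kP_2,kP_2]$ to a path $\gamma_{y_k,z_k}$. Proposition~\ref{prop:move} applies to $\ell_1$, with $s_k=-kP_1$ and $t_k=kP_1$. It gives a line $\ell'$ in the component of $\ell_1$, and by Proposition~\ref{prop:rough} we have $\rho(\ell')=\rho(\ell_1)$.

For every $T$, the restriction of $\ell'$ to $[-T-N,T+N]$ is a subpath of some $\gamma_{y_k,z_k}$. Apart from at most $N$ edges at each end, the latter path lies on $\ell_2$. Hence the restriction of $\ell'$ to $[-T,T]$ is a subpath of $\ell_2$. Since $\ell_2$ passes through $\ell'(0)$ only once, there is a single $t_0$ with $\ell'(t)=\ell_2(t+t_0)$ for all $t$. Therefore $\rho(\ell')=\rho(\ell_2)$.
\end{proof}

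To obtain Theorem~\ref{main:C}, repeat a primitive closed path with label $u$ infinitely many times in both directions, and lift the result to a line $\ell$ with $\overline{\ell}(0)=1$. Then $\per(\ell)$ is the length of $u$, and $g_{\ell}=\overline{u}$.

\section{Lines in displacement sets}\label{sec:disp}

In this section we bound the rough periods of the lines that run along the conjugates of an abelian subgroup. We first collect the properties of displacement sets that are needed for this.

\subsection{Displacement sets of finite subsets}

\begin{de}
For a finite subset $S \subset G$ and $K \geqslant 0$, the $K$--\emph{displacement set} of $S$ is
\[\disp{K}{S}=\{x \in G \mid d(x,sx) \leqslant K \text{ for all } s \in S\}.\]
\end{de}

The centraliser $C_G(S)$ preserves $\disp{K}{S}$. It is contained in $\disp{K}{S}$ as soon as $K \geqslant |s|$ for all $s \in S$. The first two parts of the next lemma are the counterparts of \cite[Theorem 4.3 and Lemma 6.3]{Pry}, and the third part is due to Gersten and Short \cite{GS}. We give the short proofs.

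\begin{lem}\label{lem:disp}
Let $S \subset G$ be a finite subset and let $K \geqslant 0$.
\begin{enumerate}
\item The group $C_G(S)$ acts on $\disp{K}{S}$ with finitely many orbits.
\item If $x,y \in \disp{K}{S}$ then $\sigma_{x,y}(t) \in \disp{2\kappa K}{S}$ for all $t$.
\item The group $C_G(S)$ is finitely generated.
\end{enumerate}
\end{lem}

\begin{proof}
(1) To $x \in \disp{K}{S}$ we assign the tuple $(x^{-1}sx)_{s \in S}$, which belongs to the finite set $B_K(1)^S$. If $x$ and $y$ have the same tuple then $yx^{-1} \in C_G(S)$.

(2) For $s \in S$ we have $s \cdot \sigma_{x,y}=\sigma_{sx,sy}$, and we apply \eqref{eq:ft}.

(3) Take $K$ such that $C_G(S) \subset \disp{K}{S}$. By (1) there is a finite set $F \ni 1$ with $\disp{2\kappa K}{S}=C_G(S) \cdot F$. Let $c \in C_G(S)$ and put $n=\Lambda(1,c)$. By (2) we can write $\sigma_{1,c}(t)=c_tf_t$ for $0 \leqslant t \leqslant n$, with $c_t \in C_G(S)$ and $f_t \in F$. We may take $c_0=1$, and we add one more term $c_{n+1}=c$, $f_{n+1}=1$. Then $c$ is the product of the elements $c_t^{-1}c_{t+1}$, all of which lie in the finite set $C_G(S) \cap F B_1(1) F^{-1}$.
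\end{proof}

\subsection{Lines along abelian subgroups}

\begin{thm}\label{thm:abelian}
Let $H$ be a finitely generated abelian subgroup of $G$. There is a constant $M$ with the following property. If $\ell$ is a periodic line and a non-trivial power of $g_{\ell}$ is conjugate into $H$, then $\rho(\ell) \leqslant M$.
\end{thm}

The displacement set of a generating set of $H$ would be too large for our purpose, as it contains the whole centraliser of $H$. We use instead a generating set of this centraliser.

\begin{proof}
By Lemma~\ref{lem:disp}(3) the group $C_G(H)$ has a finite generating set $S$. Put $Z=C_G(S)$. Since $H \subset C_G(H)$, every element of $Z$ commutes with $H$. Thus $Z$ is the centre of $C_G(H)$. In particular $Z$ is abelian and contains $H$.

Choose $K$ such that $Z \subset \disp{K}{S}$, and let $\Gamma_S$ be the subgraph of $\Gamma$ spanned by $\disp{2\kappa K}{S} \times Q$. The group $Z$ acts freely on $\Gamma_S$. By Lemma~\ref{lem:disp}(1) the quotient $Y=Z \backslash \Gamma_S$ is a finite directed graph. Let $M$ be the number of its vertices.

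\begin{claim}
Every periodic line $\ell'$ contained in $\Gamma_S$ satisfies $\per(\ell') \leqslant M$.
\end{claim}

We show first that $Y$ is not branching. Let $\alpha$ and $\beta$ be closed paths in $Y$ with the same base vertex, and let $v \in \Gamma_S$ be a lift of that vertex. The lifts of $\alpha$ and $\beta$ that start at $v$ end at $z_{\alpha}v$ and $z_{\beta}v$, for some $z_{\alpha},z_{\beta} \in Z$. The lifts of $\alpha\beta$ and $\beta\alpha$ that start at $v$ then end at $z_{\alpha}z_{\beta}v$ and $z_{\beta}z_{\alpha}v$. These two vertices are equal, because $Z$ is abelian. By Lemma~\ref{lem:basic}(1) we get $\alpha\beta=\beta\alpha$, so $\alpha$ and $\beta$ cannot begin with different edges.

By Lemma~\ref{lem:nonbranching} the image of $\ell'$ in $Y$ is eventually periodic, with a period $p \leqslant M$. The projection $\Gamma_S \to \cA$ factors through $Y$. Hence the image $(e_t)_{t \in \Z}$ of $\ell'$ in $\cA$ satisfies $e_{t+p}=e_t$ for all large $t$. As this sequence is periodic, the equality holds for all $t$. This proves the claim.\smallskip

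Now let $\ell$ be as in the statement. After replacing $\ell$ with a translate, we may assume that $f=g_{\ell}^a$ lies in $H$ for some $a \geqslant 1$. Put $P=a \cdot \per(\ell)$. For every $k \in \Z$ we have
\[d\big(f^k, \overline{\ell}(kP)\big)=d\big(f^k, f^k \cdot \overline{\ell}(0)\big)=|\overline{\ell}(0)|.\]
We can thus apply Proposition~\ref{prop:move} with $y_k=f^{-k}$, $z_k=f^k$, $s_k=-kP$ and $t_k=kP$. Let $\ell'$ be the resulting line. The elements $f^{\pm k}$ lie in $\disp{K}{S}$, so by Lemma~\ref{lem:disp}(2) all the paths $\gamma_{y_k,z_k}$ lie in $\Gamma_S$. Therefore $\ell'$ lies in $\Gamma_S$. By Proposition~\ref{prop:rough} and the claim, $\ell'$ is periodic and
\[\rho(\ell)=\rho(\ell') \leqslant \per(\ell') \leqslant M. \qedhere\]
\end{proof}

\section{Lines of large period}\label{sec:large}

In this section we produce lines with many different rough periods, and we deduce Theorems~\ref{main:B} and~\ref{main:D}.

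\begin{lem}\label{lem:many}
Suppose that $G$ is not virtually abelian. There are a constant $C$ and periodic lines $\ell_1,\ell_2,\ldots$ such that the numbers $\rho(\ell_j)$ are pairwise distinct and $|g_{\ell_j}| \leqslant Cj$ for all $j$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(3) we have $\Lambda(1,g) \leqslant \Lambda(1,1)+\lambda|g|$ for all $g \in G$. If $\cA$ were not branching, then by Lemma~\ref{lem:nonbranching} the group $G$ would have polynomial growth, contrary to Proposition~\ref{prop:classical}(1). So $\cA$ has closed paths $\alpha_0$ and $\beta_0$, based at the same state, that begin with different edges. The closed paths $\alpha=\alpha_0\beta_0$ and $\beta=\beta_0\alpha_0$ are distinct and have the same length, which we denote by $n$.

For $j \geqslant 1$ put $m_j=1+jn \cdot \Delta!$. Repeat the closed path $\alpha^{m_j-1}\beta$ infinitely many times in both directions, and let $\ell_j$ be the lift of this path with $\overline{\ell_j}(0)=1$. The number $P=\per(\ell_j)$ divides $m_jn$. In particular $|g_{\ell_j}| \leqslant m_jn$, which is at most $Cj$ for a suitable $C$.

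The image of $\ell_j$ in $\cA$ is a sequence of blocks of length $n$, in which every $m_j$--th block is $\beta$ and all other blocks are $\alpha$. The shift by $\mathrm{lcm}(P,n)$ preserves this sequence and maps blocks to blocks. Hence $m_jn$ divides $\mathrm{lcm}(P,n)$. Since $m_j$ is coprime to $n$, it follows that $m_j$ divides $P$. Thus $P=m_jn'$ for some divisor $n'$ of $n$. All prime factors of $m_j$ are greater than $\Delta$, so $m_j$ is the largest divisor of $\rho(\ell_j)$ that is coprime to $n$. This shows that $\rho(\ell_j)$ determines $j$.
\end{proof}

\begin{thm}\label{thm:cover}
Let $G$ be a biautomatic group that is not virtually abelian, and let $H_1,\ldots,H_k$ be finitely generated virtually abelian subgroups of $G$. Then there is an element $g \in G$ of infinite order, no non-trivial power of which is conjugate into any $H_i$.
\end{thm}

\begin{proof}
Choose an abelian subgroup $H_i'$ of finite index in $H_i$. It is finitely generated, so Theorem~\ref{thm:abelian} provides a constant $M_i$ for it. By Lemma~\ref{lem:many} there is a periodic line $\ell$ such that $\rho(\ell)>M_i$ for all $i$. Put $g=g_{\ell}$. If a non-trivial power of $g$ were conjugate into $H_i$, then a further power would be conjugate into $H_i'$, and we would have $\rho(\ell) \leqslant M_i$.
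\end{proof}

\begin{thm}\label{thm:count}
Let $G$ be a biautomatic group that is not virtually cyclic. There are a constant $C$ and pairwise non-commensurable elements $g_1,g_2,\ldots$ of infinite order such that $|g_i| \leqslant Ci$ for all $i$. Moreover, there is $c>0$ such that $B_n(1)$ meets at least $cn\log n$ conjugacy classes for all large $n$.
\end{thm}

\begin{proof}
Commensurability is an equivalence relation. It is enough to find elements $h_1,h_2,\ldots$ of infinite order, with $|h_j|$ bounded linearly in $j$, such that each commensurability class contains at most $e$ terms of this sequence, for some fixed $e$. Indeed, after deleting every term that is commensurable with an earlier one, the $i$--th remaining term has index at most $ei$.\smallskip

\textbf{Case 1: $G$ is not virtually abelian.} Let $h_j=g_{\ell_j}$, with $\ell_j$ as in Lemma~\ref{lem:many}. Suppose that three of these elements, say $h$, $h'$ and $h''$, are commensurable. Then some positive power of $h$ is conjugate both to $(h')^a$ and to $(h'')^b$, with $a,b \neq 0$. Two of the three numbers $1,a,b$ have the same sign. Hence two of our three elements have conjugate positive powers, which contradicts Theorem~\ref{thm:invariant}. So we can take $e=2$.\smallskip

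\textbf{Case 2: $G$ is virtually abelian.} Then $G$ has a normal subgroup $\Z^s$ of finite index $e$, with $s \geqslant 2$. Let $h_j=(1,j,0,\ldots,0) \in \Z^s$. These vectors span distinct one-dimensional subspaces of $\Q^s$. If two of them are commensurable, then their spans lie in the same orbit of $G/\Z^s$, and such an orbit has at most $e$ members.\smallskip

It remains to count conjugacy classes. Consider the elements $g_i^j$ with $i,j \geqslant 1$ and $Cij \leqslant n$. They all lie in $B_n(1)$. Two of them with different indices $i$ are not conjugate, since the $g_i$ are pairwise non-commensurable. The function $\tau$ is invariant under conjugation and $\tau(g_i^j)=j\tau(g_i)$. So by Proposition~\ref{prop:classical}(2), two of them with the same $i$ and different $j$ are not conjugate either. Their number is $\sum_{i \leqslant n/C} \lfloor n/(Ci) \rfloor$, which is at least $cn\log n$ for some $c>0$ and all large $n$.
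\end{proof}

\section{Classifying spaces and closed geodesics}\label{sec:applications}

We can now prove the main theorem. The passage from classifying spaces to coverings by conjugates is standard, and it underlies the earlier work on the conjecture (see \cite{GW, PW1}).

\begin{thm}\label{thm:jpl}
Let $G$ be a biautomatic group and let $r \geqslant 1$. The following are equivalent:
\begin{enumerate}
\item $G \in \cF_r$,
\item there is a finite model for $E_{\cF_r}G$,
\item there is a model for $E_{\cF_r}G$ with finitely many orbits of $0$--cells,
\item $G$ is the union of the conjugates of finitely many members of $\cF_r$.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds then a point is a model for $E_{\cF_r}G$, and clearly (2) implies (3).

Assume (3), and let $H_1,\ldots,H_k \in \cF_r$ be the stabilisers of representatives of the orbits of $0$--cells. Every cyclic subgroup of $G$ belongs to $\cF_r$. Its fixed point set is thus a non-empty subcomplex, and so it contains a $0$--cell. Hence every element of $G$ is conjugate into some $H_i$, which gives (4).

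Assume (4), with subgroups $H_1,\ldots,H_k$. By Theorem~\ref{thm:cover} the group $G$ is virtually abelian, so it has a normal subgroup $\Z^s$ of finite index. This subgroup is the union of the $G$--conjugates of the subgroups $H_i \cap \Z^s$. There are finitely many such conjugates, because $\Z^s$ acts trivially on itself by conjugation, and each of them has rank at most $r$. Since $\Q^s$ is not a finite union of proper subspaces, we conclude that $s \leqslant r$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:jpl} also holds if we only assume that $G_0 \times \Z^k$ is biautomatic, for some subgroup $G_0$ of finite index in $G$ and some $k \geqslant 0$. Indeed, biautomaticity was used only to show that (4) forces $G$ to be virtually abelian. If (4) holds for $G$ then it holds for $G_0$, since the $G$--conjugates of a subgroup form finitely many $G_0$--conjugacy classes. Then $G_0 \times \Z^k$ is the union of the conjugates of finitely many members of $\cF_{r+k}$, and Theorem~\ref{thm:cover} applies to it.
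\end{rem}

We finish with the application to Riemannian geometry. Two closed geodesics are \emph{geometrically distinct} if they have different images.

\begin{cor}\label{cor:geodesics}
Let $X$ be a closed connected Riemannian manifold of dimension at least two, whose fundamental group $G$ is infinite and biautomatic. Then $X$ has infinitely many geometrically distinct closed geodesics. If $G$ is not virtually cyclic, then the number of those of length at most $T$ is at least $cT$, for some $c>0$ and all large $T$.
\end{cor}

\begin{proof}
Suppose that $G$ is not virtually cyclic, and let $g_1,g_2,\ldots$ be the elements given by Theorem~\ref{thm:count}. A shortest loop in the free homotopy class of $g_i$ is a closed geodesic. Its length is at most $C'i$ for some constant $C'$, as one sees by fixing loops that represent the generators of $G$. Two closed geodesics with the same image are, up to orientation, iterates of the same closed geodesic, and so they represent commensurable elements. Hence the geodesics that we have chosen are geometrically distinct.

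If $G$ is virtually cyclic, then a finite cover of $X$ has fundamental group $\Z$. By a theorem of Bangert and Hingston \cite{BH}, a closed Riemannian manifold of dimension at least two with fundamental group $\Z$ has infinitely many geometrically distinct closed geodesics. Only finitely many of them can lie over a given closed geodesic of $X$.
\end{proof}

\end{document}
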